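\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\kk}{\mathsf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Gr}{Gr}

\title{Poisson processes of totally geodesic submanifolds in symmetric spaces: when the central limit theorem fails}
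\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The volume of an invariant Poisson process of $k$-flats in a growing ball of $d$-dimensional real hyperbolic space is asymptotically normal if and only if $2k\le d+1$, and the same is true of its intersection processes. We solve the corresponding problem for every symmetric space $X=G/K$ of noncompact type and every totally geodesic submanifold $Y$.

The central limit theorem fails exactly when $X$ and $Y$ have equal rank and $2\rho_Y-\rho_X$ is strictly dominant, where $\rho_X,\rho_Y$ are the half sums of positive roots. In that case all local functionals converge in $L^2$ to multiples of one explicit infinitely divisible variable. For irreducible $X$ we list these pairs: they are three families of Grassmannians and three exceptional pairs.

We also prove that the central limit theorem holds in the balls of every invariant Finsler metric if and only if $L^2(G/H)$ is tempered, where $H$ is the stabilizer of $Y$. The two criteria are complementary in rank one. In higher rank they leave room for a third regime, with a Gaussian limit and an anomalously large variance.
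\end{abstract}

\paragraph{\small MSC-classes 2020.}{\small Primary: 60D05, 60F05, 53C35. Secondary: 43A90, 22E46.}
\paragraph{\small Keywords.}{\small Poisson process, symmetric space, totally geodesic submanifold, intersection process, limit theorem, spherical function, tempered representation}

\section{Introduction}

In negative curvature the boundary layer of a large ball carries a fixed share of its volume, and many euclidean results of stochastic geometry change as a consequence. In real hyperbolic space this has been studied for hyperplane tessellations \cite{HHT,BGR,GKT}, Boolean models \cite{HLS} and general invariant random measures \cite{BB1}. Much less is known in other symmetric spaces, where existing work concerns Poisson--Voronoi tessellations \cite{FMW,DRW} and bounds on number variances \cite{BB2}. This paper deals with one of the most striking effects of curvature, the failure of the central limit theorem (CLT) for Poisson processes of totally geodesic submanifolds.

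Let $X=G/K$ be a Riemannian symmetric space of noncompact type and dimension $d$. Let $Y$ be a totally geodesic submanifold of dimension $1\le k\le d-1$ through the base point $o$. We call the translates $gY$ \emph{planes}, since the word flat has another meaning in this setting. Let $\eta$ be a $G$-invariant Poisson process of planes. The basic quantity is the total volume $F_r^{(m)}$, inside the ball $B_r$, of the $(d-m(d-k))$-dimensional intersections of $m$ planes of $\eta$. We treat it as one member of a general class of local functionals $F_r$.

For real hyperbolic space the behaviour of $F^{(m)}_r$ was found in several steps. Herold, Hug and Th\"ale \cite{HHT} showed that for hyperplanes the CLT holds if $d\le3$ and fails for $F_r^{(1)}$ if $d\ge4$. Kabluchko, Rosen and Th\"ale \cite{KRT} identified the limit. Betken, Hug and Th\"ale \cite{BHT} located the threshold $2k=d+1$ for general $k$ and found the limit of $F^{(1)}_r$ above it. B\"uhler and Hug \cite{BH} settled all orders $m$, and the limit laws were analysed in high dimensions in \cite{BuHT}. These proofs use the explicit volume of a section of a hyperbolic ball. They leave open why the threshold lies where it does and which other geometries have one. To our knowledge, no other symmetric space of noncompact type has been treated.

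\medskip

We answer these questions for all pairs $(X,Y)$. Let $\rho_Y$ and $\rho=\rho_X$ be the half sums of the positive roots of $Y$ and $X$, with $\rho_Y$ in the closed positive chamber of $X$. Put $\lambda=2\rho_Y-\rho$. The decisive condition is
\begin{equation}\tag{D}\label{D}
\operatorname{rank}Y=\operatorname{rank}X\quad\text{and}\quad \ip{\lambda}{\alpha}>0\ \text{ for all positive roots $\alpha$ of $X$}.
\end{equation}
In real hyperbolic space $\lambda=(k-1)-\frac{d-1}2$, so \eqref{D} reads $2k>d+1$. Theorem~\ref{thm:limit} shows that the CLT holds whenever \eqref{D} fails. Under \eqref{D} it gives
\[
\frac{F_r-\E F_r}{\cH^k(Y\cap B_r)}\longrightarrow \text{const}\cdot Z\qquad\text{in }L^2,
\]
where $Z$ is an explicit non-Gaussian variable that does not depend on the functional.

Theorem~\ref{thm:list} lists the pairs satisfying \eqref{D}. For irreducible $X$ there are three families, namely sufficiently large sub-Grassmannians of the noncompact real, complex and quaternionic Grassmannians, and three exceptional pairs. For example, the CLT fails for complex $l$-planes in complex hyperbolic $q$-space exactly if $2l>q$. It holds for every $Y$ in $\mathrm{SL}_N(\R)/\mathrm{SO}_N$.

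In higher rank the Riemannian ball is only one of many invariant convex windows. Theorem~\ref{thm:temp} shows that the CLT holds in the balls of \emph{all} invariant Finsler metrics if and only if $(X,Y)$ satisfies the inequality by which Benoist and Kobayashi \cite{BK1,BK2} characterize the temperedness of $L^2(G/H)$. Here $H$ is the stabilizer of $Y$. So the condition $2k\le d+1$ has two different generalizations, and the pairs lying between them are Gaussian with a variance that grows like a higher power of the volume.

\medskip

The main tool is a positive function $\Psi$ on the space of planes, the limit of the normalized section volume $E\mapsto\cH^k(E\cap B_r)$. It comes from an eigenfunction on $X$. It dominates the section volume, and its scalar product with the section volume is the integral of the spherical function $\varphi_\lambda$ over $B_r$. Known estimates for $\varphi_\lambda$ then replace all explicit geometry.

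Several ideas are borrowed. The reduction to the first Wiener--It\^o chaos is that of \cite{BH}, and the form of $Z$ follows \cite{KRT,BHT}. The construction of $\Psi$ imitates the Patterson--Sullivan construction \cite{Su}; see \cite{EO} for positive eigenfunctions in higher rank. Large variances are related to the complementary series in \cite{BB1,BB2}, and the occurrence of such representations in $L^2(G/H)$ is exploited in \cite{BLS}.

\medskip

Section~\ref{sec:pre} fixes notation and gives a general normal approximation bound. The limit theorem is proved in Section~\ref{sec:limit}, and condition \eqref{D} is solved in Section~\ref{sec:list}. Section~\ref{sec:temp} treats Finsler balls and temperedness.

\section{Preliminaries}\label{sec:pre}

We write $a\lesssim b$ if $a\le Cb$ for all large $r$, uniformly in all points and planes involved, and $a\asymp b$ if also $b\lesssim a$. The constants $c,C$ may change from line to line. They may depend on $X$, $Y$, the functional and the shape of the window. Standard facts on symmetric spaces and spherical functions are taken from \cite{He1,He2}.

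\subsection{Roots, balls and planes}

Let $G$ be the identity component of the isometry group of $X$ and $K$ the stabilizer of $o$. The submanifold $Y$ is assumed complete and connected. Its stabilizer $H$ is reductive, has finitely many components and is transitive on $Y$. Put $K_H=H\cap K$.

Choose maximal abelian subspaces $\fb\subset T_oY$ and $\fa\subset T_oX$ with $\fb\subset\fa$. Their dimensions $\ell$ and $n$ are the ranks of $Y$ and $X$. We identify linear forms with vectors. Let $\Sigma\subset\fa$ and $\Sigma_Y\subset\fb$ be the root systems, with multiplicities $m_\alpha$ and $m^Y_\alpha$. Their Weyl groups are $\cW$ and $\cW_Y$, with longest elements $w_0$ and $w_Y$. We fix a closed chamber $\fb^+$, and then a closed chamber $\fa^+$ containing $\rho_Y$, where
\[
\rho_Y=\tfrac12\sum_{\alpha\in\Sigma_Y^+}m^Y_\alpha\,\alpha,\qquad \rho=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha\,\alpha,\qquad \lambda=2\rho_Y-\rho .
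\]
A euclidean factor of $Y$ is allowed and is included in $\fb^+$. Vectors of $\fa$ that are $K$-conjugate are $\cW$-conjugate. Hence $w_Y\rho_Y=-\rho_Y$ implies $w_0\rho_Y=-\rho_Y$ and $w_0\lambda=-\lambda$. For $v\in\fa$ and $u\in\fb$ put
\[
R_X(v)=\tfrac12\sum_{\alpha\in\Sigma^+}m_\alpha|\ip\alpha v|,\qquad R_Y(u)=\tfrac12\sum_{\alpha\in\Sigma_Y^+}m^Y_\alpha|\ip\alpha u| .
\]
Up to a constant, the volume of $X$ has density $J_X(v)=\prod_{\alpha\in\Sigma^+}\sinh^{m_\alpha}\ip\alpha v$ in polar coordinates on $\fa^+$. We have $J_X\le e^{2R_X}$, and $J_X\asymp e^{2R_X}$ at distance at least $1$ from the walls. The same holds for the density $J_Y$ on $\fb^+$.

Define $a(x,y)\in\fa^+$ by $(x,y)\in G\cdot(o,\Exp a(x,y))$. The vector $a(x,z)$ lies in the convex hull of the $\cW$-orbit of $a(x,y)+a(y,z)$, see \cite{KLM}. So every $\cW$-invariant norm $\|\cdot\|$ on $\fa$ satisfies
\begin{equation}\label{eq:tri}
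\|a(x,z)\|\le\|a(x,y)+a(y,z)\| .
\end{equation}
Thus $\|a(x,y)\|$ is a $G$-invariant metric, comparable to the Riemannian distance $d(x,y)$, and Riemannian geodesics are geodesics for it. We call its closed balls $U_r(x)$ \emph{Finsler balls}. The euclidean norm $|\cdot|$ gives the geodesic balls $B_r(x)$. The centre $o$ is omitted from the notation.

Normalize the Haar measures of $G$ and $H$ so that they project to $\vol$ on $X$ and to $\cH^k$ on $Y$. Let $\mu$ be the quotient measure on the space of planes $A=G/H$. Then for measurable $\chi\ge0$,
\begin{equation}\label{eq:weil}
\int_A\int_E\chi(x,E)\,\cH^k(\mathrm dx)\,\mu(\mathrm dE)=\int_G\chi(go,gY)\dd g .
\end{equation}
In particular, the set $[B]$ of planes meeting a bounded set $B$ has finite measure. Let $\eta$ be a Poisson process with intensity measure $\mu$. Other intensities affect only constants. Put
\[
f_r(E)=\cH^k(E\cap U_r),\qquad M_r=f_r(Y),\qquad M_r^*=\sup_E f_r(E),\qquad \sigma_r^2=\int f_r^2\dd\mu .
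\]
So $\sigma_r^2$ is the variance of $F_r^{(1)}=\sum_{E\in\eta}f_r(E)$. We have $f_r(gY)=\phi_r(g^{-1}o)$ with $\phi_r(x)=\cH^k(Y\cap U_r(x))$. The nearest point projection $\pi\colon X\to Y$ does not increase distances, so $M_r^*=M_r$ for geodesic balls. By \eqref{eq:weil},
\begin{equation}\label{eq:var}
\sigma_r^2=\int_Y\Gamma_r(y)\,\cH^k(\mathrm dy),\qquad \Gamma_r(y)=\vol(U_r\cap U_r(y)).
\end{equation}

For $r\ge1$, the ball $U_{r+c}$ is covered by the balls of radius $r$ around the points of a $1$-net in $U_{c+1}$. Hence
\begin{equation}\label{eq:doub}
\sigma_{r+c}\lesssim\sigma_r,\qquad M^*_{r+c}\lesssim M^*_r,\qquad \vol(U_{r+c})\lesssim\vol(U_r).
\end{equation}
In particular, \eqref{eq:var} gives $\sigma_r^2\gtrsim\vol(U_r)$. Next, let
\begin{equation}\label{eq:I}
I(r)=\int_{u\in\fb,\ \|u\|\le r}e^{2R_Y(u)}\dd u=r^\ell\int_{u\in\fb,\ \|u\|\le1}e^{2rR_Y(u)}\dd u .
\end{equation}
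The second expression shows that $I(r+c)\lesssim I(r)$. Translating away from the walls by a fixed vector, we obtain $M_r\asymp I(r)$, and so $M_{r+c}\lesssim M_r$.

\subsection{Spherical functions}

For $e\in T_oX\setminus\{0\}$ let $b_e(x)=|e|\lim_{s\to\infty}\big(d(x,\Exp(se/|e|))-s\big)$ be the Busemann function, scaled by $|e|$, and let $b_0=0$. The spherical function $\varphi_\nu$ with real parameter $\nu\in\fa$ is positive and $K$-invariant. It satisfies $\varphi_{w\nu}=\varphi_\nu$ for $w\in\cW$ and $\varphi_\nu(g^{-1}o)=\varphi_{-\nu}(go)$. If $\nu+\rho\in\fa^+$, Harish-Chandra's formula reads
\[
\varphi_\nu=\int_K\exp(-b_{\kk(\nu+\rho)})\dd\kk .
\]
Each integrand $\chi$ here satisfies $\int_K\chi(g\kk y)\dd\kk=\chi(go)\varphi_\nu(y)$. So every mixture $\chi$ of these integrands has the mean value property
\begin{equation}\label{eq:mv}
\int_{U_r(x)}\chi\dd\!\vol=\Phi_r(\nu)\,\chi(x),\qquad\text{where }\ \Phi_r(\nu)=\int_{U_r}\varphi_\nu\dd\!\vol .
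\end{equation}
Applying this to $\chi=\varphi_\nu$ and integrating over $x\in U_r$ gives
\begin{equation}\label{eq:conv}
\int_X\Gamma_r\,\varphi_\nu\dd\!\vol=\Phi_r(\nu)^2 .
\end{equation}

We use the following estimate from \cite[Thm.~3.4]{NPP}. For fixed $\nu\in\fa^+$ and all $v\in\fa^+$,
\begin{equation}\label{eq:npp}
\varphi_\nu(\Exp v)\asymp e^{\ip{\nu-\rho}v}\prod_\alpha(1+\ip\alpha v),
\end{equation}
where $\alpha$ runs over the indivisible positive roots orthogonal to $\nu$. Let $j(\nu)$ be the number of these roots. The vectors $\nu+\rho$ and $\rho_Y$ are interior to $\fa^+$ and $\fb^+$ respectively. For geodesic balls, Laplace's method therefore gives
\begin{equation}\label{eq:lap}
\Phi_r(\nu)\asymp r^{\frac{n-1}2+j(\nu)}e^{|\nu+\rho|r},\qquad M_r\sim c\,r^{\frac{\ell-1}2}e^{2|\rho_Y|r}\quad\text{if }\rho_Y\ne0 .
\end{equation}
It also shows that the mass of $M_r$ concentrates where $u/r$ is close to $\rho_Y/|\rho_Y|$. If $\rho_Y=0$, then $Y$ is euclidean and $M_r=cr^k$.

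\subsection{Local functionals}

A \emph{local functional} $\Lambda$ assigns to each locally finite configuration $\omega$ of planes, measurably, a signed measure $\Lambda(\omega,\cdot)$ on the bounded Borel sets of $X$. We require $\Lambda(g\omega,gB)=\Lambda(\omega,B)$ for $g\in G$. We also require constants $r_0,C\ge1$ such that, for $B\subset B_1(x)$, the value $\Lambda(\omega,B)$ depends only on the planes of $\omega$ in $[B_{r_0}(x)]$ and
\[
|\Lambda(\omega,B)|\le C^{1+\omega([B_{r_0}(x)])} .
\]
Put $F_r=\Lambda(\eta,U_r)$. Let $D_E$ be the difference operator that adds the plane $E$, and let $\tau_E(B)=\E D_E\Lambda(\eta,B)$. Then $\tau_{gE}(gB)=\tau_E(B)$, and $\tau_E$ is carried by a bounded neighbourhood of $E$.

We call $\Lambda$ \emph{increasing} if adding a plane never decreases it and $\tau_Y\ne0$. The second requirement only excludes cases in which $F_r$ is almost surely constant, by the Poincar\'e inequality. The volume $F^{(m)}_r$ is an increasing local functional unless the intersection process is almost surely empty. Indeed, intersections of planes are totally geodesic and so have bounded volume in unit balls. The volume covered by tubes of a fixed radius around the planes is another example.

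Fix $c_0$ with $B_1\subset U_{c_0}$. Let $N_r(E)$ be the volume of the set of $x\in U_{r+c_0}$ within distance $r_0$ of $E$. Define $N_r(E,E')$ in the same way, with $x$ within distance $r_0$ of both planes. Write $F_r=\vol(B_1)^{-1}\int\Lambda(\eta,U_r\cap B_1(x))\dd x$. Minkowski's inequality gives
\begin{equation}\label{eq:diff}
\|D_EF_r\|_4\lesssim N_r(E)\lesssim f_{r+c}(E),\qquad \|D^2_{E,E'}F_r\|_4\lesssim N_r(E,E') .
\end{equation}
For the middle inequality, integrate $\cH^k(E\cap B_{r_0+1}(x))\ge c$ over the points $x$ counted by $N_r(E)$. Moreover,
\begin{equation}\label{eq:N}
N_r(E,E')\le N_r(E)\lesssim M_r^*,\quad \int N_r(E,E')\,\mu(\mathrm dE')\lesssim N_r(E),\quad\int N_r^2\dd\mu\lesssim\sigma_r^2 .
\end{equation}
Let $\widehat F_r$ be the standardization of $F_r$, let $N$ be standard normal, and let $d_K$ be the Kolmogorov distance.

\begin{lemma}\label{lem:clt}
If $\Lambda$ is increasing, then $\V F_r\asymp\sigma_r^2$ and $d_K(\widehat F_r,N)\lesssim M_r^*/\sigma_r$.
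\end{lemma}

\begin{proof}
The Poincar\'e inequality and \eqref{eq:diff} give $\V F_r\lesssim\sigma_r^2$. For the converse, choose $s$ with $\tau_Y(B_s)>0$. By invariance $\tau_E(B_s(y))=\tau_Y(B_s)$ for all $y\in E$. Integrating over $y\in E\cap U_{r-c}$ yields $f_{r-c}(E)\lesssim\tau_E(U_r)$. The function $E\mapsto\tau_E(U_r)$ is the first chaos kernel of $F_r$ \cite[Ch.~18]{LP}, so $\V F_r\gtrsim\sigma_r^2$.

Put $\zeta(E)=\|D_E\widehat F_r\|_4$ and $\zeta(E,E')=\|D^2_{E,E'}\widehat F_r\|_4$. The second order Poincar\'e inequality \cite[Thm.~1.2]{LPS} and H\"older's inequality give
\[
d_K(\widehat F_r,N)\lesssim\sqrt T+(1+\|\widehat F_r\|_4)\int\zeta(E)^3\,\mu(\mathrm dE).
\]
Here $T$ is the sum of the $\mu$-integrals, over the variables that occur, of
\begin{gather*}
\zeta(E_1)\zeta(E_2)\zeta(E_1,E_3)\zeta(E_2,E_3),\qquad\zeta(E_1,E_3)^2\zeta(E_2,E_3)^2,\\
\zeta(E_1)^4,\qquad\zeta(E_1)^2\zeta(E_1,E_2)^2,\qquad\zeta(E_1,E_2)^4 .
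\end{gather*}
By \cite[Sec.~4]{LPS}, also $\|\widehat F_r\|_4^4\lesssim1+(\int\zeta(E)^2\dd\mu)^2+\int\zeta(E)^4\dd\mu$.

We may assume $M_r^*\le\sigma_r$, since otherwise the claim is trivial. In each of the five integrals, bound two factors by $CM^*_r/\sigma_r$ and integrate the other two using \eqref{eq:diff} and \eqref{eq:N}. This gives $T\lesssim(M_r^*/\sigma_r)^2$. In the same way $\int\zeta^3\dd\mu\lesssim M_r^*/\sigma_r$ and $\|\widehat F_r\|_4\lesssim1$.
\end{proof}

\section{Determination of the limit distribution}\label{sec:limit}

In this section $U_r=B_r$ and $\Phi_r=\Phi_r(\lambda)$. Define
\[
\psi(x)=\int_{K_H}\exp\big(-b_{2\kk\rho_Y}(x)\big)\dd\kk,\qquad\Psi(gY)=\psi(g^{-1}o).
\]
Lemma~\ref{lem:point} below shows that $\psi$ is $H$-invariant, so $\Psi$ is well defined. We write $I_1$ for the integral with respect to $\eta-\mu$.

\begin{theorem}\label{thm:limit}
\leavevmode
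\begin{enumerate}
\item[(a)] If \eqref{D} fails, then for every increasing local functional,
\[
d_K(\widehat F_r,N)\lesssim M_r/\sigma_r\longrightarrow0 .
\]
\item[(b)] If \eqref{D} holds, then $\Psi\in L^2(\mu)$. With $Z=I_1(\Psi)$, every local functional satisfies
\[
\frac{F_r-\E F_r}{M_r}\longrightarrow c(\Lambda)\,Z\quad\text{in }L^2 .
\]
The constant $c(\Lambda)$ is given by \eqref{eq:c} and is positive if $\Lambda$ is increasing. The variable $Z$ is not Gaussian, since
\[
\E e^{isZ}=\exp\int\big(e^{is\Psi}-1-is\Psi\big)\dd\mu,\qquad0<\Psi\le1 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In real hyperbolic space one finds $\Psi(E)=\cosh^{-(k-1)}d(o,E)$. For $F^{(m)}_r$, the measure $\tau_Y$ equals $c(\Lambda)\cH^k|_Y$. Part (b) then reduces to \cite[Prop.~4.1]{BH}, with convergence in $L^2$ instead of in distribution.
\end{remark}

\subsection{A positive eigenfunction}

For $x,z\in X$ let $\phi_r(x,z)=\int_H\one\{d(x,hz)\le r\}\dd h$, so that $\phi_r(x,o)=\phi_r(x)$. Put $\delta=2|\rho_Y|$.

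\begin{lemma}\label{lem:point}
For all $x,z\in X$ we have $\phi_r(x,z)/M_r\to\psi(x)\psi(z)$. In particular, $\psi$ is $H$-invariant, $e^{-\delta d(x,Y)}\le\psi(x)\le1$, and $f_r/M_r\to\Psi$ pointwise.
\end{lemma}

\begin{proof}
Let $c=d(o,x)+d(o,z)$. Then $M_{r-c}\le\phi_r(x,z)\le M_{r+c}$, which settles the case $\rho_Y=0$. Otherwise put $e=\rho_Y/|\rho_Y|$.

Choose $h$ uniformly from $\{h\in H:d(o,ho)\le r+c\}$. This set has measure $M_{r+c}$ and contains every $h$ counted by $\phi_r(x,z)$. We can write $h=\kk_1\exp(u)\kk_2$ with independent $\kk_1,\kk_2,u$, where $\kk_1,\kk_2$ are uniform on $K_H$ and $u\in\fb^+$ has density proportional to $J_Y$. By \eqref{eq:lap} and the sentence after it, $u/r\to e$ in probability and
\[
\mathbb P(|u|\le r-s)\to e^{-\delta(s+c)}\qquad\text{for }s\ge-c .
\]
Now
\[
d(x,hz)-|u|=\big[d(x,hz)-d(o,hz)\big]+\big[d(z,h^{-1}o)-d(o,h^{-1}o)\big].
\]
The points $hz$ and $h^{-1}o$ approach the ideal points in the directions $\kk_1e$ and $-\kk_2^{-1}e$. The function $y\mapsto d(x,y)-d(o,y)$ extends continuously to the visual boundary, with the Busemann functions as boundary values \cite[Ch.~II.8]{BrH}. Hence $d(x,hz)-|u|-\beta\to0$ in probability, where
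\[
\beta=b_{\kk_1e}(x)+b_{-\kk_2^{-1}e}(z)\ge-c .
\]
It follows that $\phi_r(x,z)/M_{r+c}\to e^{-\delta c}\,\E e^{-\delta\beta}$. Since $-e=w_Ye\in K_He$, we have $\E e^{-\delta\beta}=\psi(x)\psi(z)$. Finally, $M_{r+c}/M_r\to e^{\delta c}$.

For the remaining claims take $z=o$. The function $\phi_r$ is $H$-invariant and at most $M_r$, so $\psi$ is $H$-invariant and at most $1$. The lower bound holds if $\pi(x)=o$, because $b_{\kk e}(x)\le d(o,x)$. It extends to all $x$ by invariance.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:key}
For every Borel set $B\subset X$,
\begin{equation}\label{eq:key}
\int\cH^k(E\cap B)\,\Psi(E)\,\mu(\mathrm dE)=\int_B\varphi_\lambda\dd\!\vol .
\end{equation}
Moreover, $f_r\lesssim\Phi_{r+1}\Psi$.
\end{lemma}

\begin{proof}
By \eqref{eq:weil}, the left side of \eqref{eq:key} equals $\int_G\one_B(go)\psi(g^{-1}o)\dd g$. Replace $g$ by $g\kk$ and average over $\kk\in K$. Since $2\rho_Y=\lambda+\rho$, the $K$-average of $\psi$ is $\varphi_\lambda$. Since $w_0\lambda=-\lambda$, we have $\varphi_\lambda(g^{-1}o)=\varphi_\lambda(go)$. This proves \eqref{eq:key}.

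For the second claim we use $\psi\ge e^{-\delta}$ within distance $1$ of $Y$, and then \eqref{eq:mv}:
\[
\vol(B_1)\,\phi_r(x)=\int_X\cH^k\big(Y\cap B_r(x)\cap B_1(y)\big)\dd y\le M_1e^\delta\int_{B_{r+1}(x)}\psi\dd\!\vol=M_1e^\delta\,\Phi_{r+1}\psi(x).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:dich}
If \eqref{D} holds, then $\Phi_r\asymp M_r$, $\Psi\in L^2(\mu)$ and $f_r\lesssim M_r\Psi$. If \eqref{D} fails, then $M_r/\sigma_r\to0$.
\end{proposition}

\begin{proof}
Let $\lambda^+$ be the point of $\cW\lambda$ in $\fa^+$. If $\rho_Y\ne0$, then \eqref{eq:lap} gives
\[
\Phi_r/M_r\asymp r^{\frac{n-\ell}2+j(\lambda^+)}\,e^{(|\lambda^++\rho|-|\lambda+\rho|)r}.
\]
Since $\rho$ is interior to $\fa^+$, we have $|\lambda^++\rho|\ge|\lambda+\rho|$, with equality only if $\lambda=\lambda^+$. So $\Phi_r/M_r\asymp1$ if \eqref{D} holds, and $\Phi_r/M_r\to\infty$ otherwise. The latter is also true if $\rho_Y=0$, where \eqref{D} fails and $\Phi_r=\vol(B_r)$.

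By \eqref{eq:key}, $\int f_r\Psi\dd\mu=\Phi_r$. Under \eqref{D}, Fatou's lemma gives $\int\Psi^2\dd\mu\le\liminf\Phi_r/M_r<\infty$, and Lemma~\ref{lem:key} gives $f_r\lesssim M_r\Psi$.

Suppose that \eqref{D} fails. If $\Psi\notin L^2(\mu)$, then $\sigma_r/M_r\to\infty$ by Fatou's lemma. If $\Psi\in L^2(\mu)$, then $\sigma_r\ge\Phi_r/\|\Psi\|_2$ by the Cauchy--Schwarz inequality, and again $\sigma_r/M_r\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

Part (a) follows from Proposition~\ref{prop:dich} and Lemma~\ref{lem:clt}, since $M_r^*=M_r$.

Assume \eqref{D}. The chaos expansion \cite[Ch.~18]{LP} gives $F_r-\E F_r=I_1(g_r)+Q_r$, where $g_r(E)=\tau_E(B_r)$ and
\begin{equation}\label{eq:Q}
\E Q_r^2\le\tfrac12\int\E(D^2_{E,E'}F_r)^2\,\mu^2(\mathrm d(E,E')).
\end{equation}

We start with the first chaos. Let $\bar\tau$ be the restriction of $\tau_Y/M_1$ to $\pi^{-1}(B_1)$. It is a finite signed measure with bounded support. For every $z$ we have $\int_H\one\{\pi(h^{-1}z)\in B_1\}\dd h=M_1$. The invariance of $\tau_Y$ therefore gives $\tau_Y=\int_Hh_*\bar\tau\dd h$, and so
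\[
g_r(gY)=\tau_Y(B_r(g^{-1}o))=\int\phi_r(g^{-1}o,z)\,\bar\tau(\mathrm dz).
\]
By Lemma~\ref{lem:point} and bounded convergence, $g_r/M_r\to c(\Lambda)\Psi$ pointwise, where
\begin{equation}\label{eq:c}
c(\Lambda)=\int\psi\dd\bar\tau .
\end{equation}
If $\Lambda$ is increasing, then $\bar\tau$ is a nonzero positive measure and $c(\Lambda)>0$. By \eqref{eq:diff} and Proposition~\ref{prop:dich}, $|g_r|/M_r\lesssim\Psi\in L^2(\mu)$. Dominated convergence and the It\^o isometry yield $I_1(g_r)/M_r\to c(\Lambda)Z$ in $L^2$.

It remains to show that $\E Q_r^2=o(M_r^2)$. Let $p(x,y)=\mu([B_{r_0}(x)]\cap[B_{r_0}(y)])$. By \eqref{eq:Q}, \eqref{eq:diff} and invariance,
\[
\E Q_r^2\lesssim\int_{B_{r+1}}\int_{B_{r+1}}p(x,y)^2\dd x\dd y=\int_X\Gamma_{r+1}(y)\,p(o,y)^2\dd y .
\]
On $[B_{r_0}]$ we have $\Psi\ge e^{-\delta r_0}$. So \eqref{eq:key} and \eqref{eq:mv} give
\[
p(o,y)\lesssim\int\cH^k(E\cap B_{r_0+1}(y))\,\Psi(E)\,\mu(\mathrm dE)=\Phi_{r_0+1}\,\varphi_\lambda(y).
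\]
Since $\fb=\fa$, we can write
\[
\gamma:=\rho-\lambda=\sum_{\alpha\in\Sigma^+}(m_\alpha-m_\alpha^Y)\alpha .
\]
The coefficients are nonnegative and add up to $d-k>0$. Hence $\ip\gamma v\ge0$ on $\fa^+$ and $\ip\gamma{\lambda+\rho}>0$. For small $\varepsilon\in(0,1)$, the vector $\nu=\lambda-\varepsilon\gamma$ is therefore interior to $\fa^+$ and satisfies $|\nu+\rho|<|\lambda+\rho|$. By \eqref{eq:npp},
\[
\varphi_\lambda(\Exp v)^2\asymp e^{-2\ip\gamma v}\le e^{-(1+\varepsilon)\ip\gamma v}\asymp\varphi_\nu(\Exp v).
\]
Now \eqref{eq:conv} gives $\E Q_r^2\lesssim\Phi_{r+1}(\nu)^2$. By \eqref{eq:lap}, this is exponentially smaller than $M_r^2$. \qed

\section{Classification of the non-Gaussian cases}\label{sec:list}

If $\fb=\fa$, then $T_oY$ is the sum of $\fa$ and of subspaces of the root spaces of $X$. So $Y$ splits along the irreducible factors $X_i$ of $X$. Condition \eqref{D} then holds if and only if it holds for each pair $(X_i,Y_i)$, where $Y_i=X_i$ is allowed. We may thus assume that $X$ is irreducible.

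For $\K=\R,\mathbb C,\mathbb H$ let $\kappa=\dim_\R\K$. Let $\Gr(\K^{n,q})$, $n\le q$, be the space of negative definite $n$-dimensional subspaces for a Hermitian form of signature $(n,q)$. For $n=1$ this is the hyperbolic space $\K\mathrm H^q$.

\begin{theorem}\label{thm:list}
Let $X$ be irreducible. If \eqref{D} holds, then up to rescaling $X$ and $Y$ are one of the following.
\begin{enumerate}
\item[(a)] $X=\Gr(\K^{n,q})$ and $Y=\Gr(\K^{n,l})$ with $n\le l<q$, where
\[
2l\ge n+q+1\quad(\K=\R),\qquad2l\ge n+q\quad(\K=\mathbb C),\qquad2l\ge n+q-1\quad(\K=\mathbb H).
\]
\item[(b)] $X$ is the Cayley hyperbolic plane $\mathbb O\mathrm H^2$, and $Y\subset\mathbb O\mathrm H^1$ is a real hyperbolic space of dimension $7$ or $8$.
\item[(c)] $X=\mathrm E_{6(-14)}/\mathrm{Spin}(10)\mathrm U(1)$ and $Y=\mathrm{SO}^*(10)/\mathrm U(5)$.
\end{enumerate}
Conversely, the standard embedding of each of these pairs satisfies \eqref{D}.
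\end{theorem}

For $n\ge2$, the irreducible spaces are determined up to scale by their roots and multiplicities. The possibilities are as follows \cite[Ch.~X]{He1}.
\begin{enumerate}
\item[(T1)] Any reduced root system, with all multiplicities $1$ or all multiplicities $2$.
\item[(T2)] $A_n$ with multiplicity $4$, $A_2$ with multiplicity $8$, and $F_4$ with long multiplicity $1$ and short multiplicity $2$, $4$ or $8$.
\item[(T3)] Roots $e_i\pm e_j$, $e_i$, $2e_i$ with multiplicities $(\kappa,\kappa(q-n),\kappa-1)$ for $\Gr(\K^{n,q})$. Further, $(4,0,1)$ for $\mathrm{SO}^*(4n)$ and $(4,4,1)$ for $\mathrm{SO}^*(4n+2)$. Finally, $(6,8,1)$ for $\mathrm E_{6(-14)}$ with $n=2$, and $(8,0,1)$ for $\mathrm E_{7(-25)}$ with $n=3$.
\end{enumerate}
For $n=2$, the triples $(a,0,b)$ and $(b,a,0)$ describe the same space.

For an indivisible root $\alpha\in\Sigma$ put $t_\alpha=m_\alpha+2m_{2\alpha}$ and $t^Y_\alpha=m^Y_\alpha+2m^Y_{2\alpha}$. Let $\Delta$ be the set of simple roots of $X$ and $\alpha^\vee=2\alpha/|\alpha|^2$. Then $\ip\rho{\alpha^\vee}=t_\alpha$ for $\alpha\in\Delta$. The table shows that $t_\alpha$ is never larger for a long indivisible root than for a short one.

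\begin{lemma}\label{lem:simple}
If \eqref{D} holds, then the simple roots of $Y$ and of $X$ span the same rays. Consequently $2t^Y_\alpha>t_\alpha$ for all indivisible $\alpha\in\Sigma$.
\end{lemma}

\begin{proof}
Let $S$ be the set of indivisible roots of $X$ that lie on the rays of the simple roots of $Y$. Then $\ip{\rho_Y}{\beta^\vee}=t^Y_\beta$ for $\beta\in S$. The vector $\rho_Y$ is interior to $\fa^+$ and is a positive combination of $S$. Hence
\begin{equation}\label{eq:acute}
\text{for each $\alpha\in\Delta$ there is $\beta\in S$ with $\ip\alpha\beta>0$.}
\end{equation}
Distinct simple roots have nonpositive scalar product. So it suffices to prove $S\subset\Delta$, for then $S=\Delta$, and the inequality follows from \eqref{D} and Weyl invariance.

Suppose $\beta\in S\setminus\Delta$, and write $\beta^\vee=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee$ with $c_\alpha\in\mathbb N_0$. By \eqref{D},
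\[
2t_\beta\ge2t^Y_\beta>\sum_\alpha c_\alpha t_\alpha .
\]
The support of $\beta$ contains a simple root $\alpha_0$ of the same length as $\beta$, and $t_{\alpha_0}=t_\beta$. It follows that $c_{\alpha_0}=1$ and that all other roots $\alpha$ in the support have $t_\alpha<t_\beta$. So $\beta$ is short, these other roots are long, and $\Sigma$ is of type $B_n$, $C_n$, $BC_n$ or $F_4$. Write $t_{\rm long}$ for the value of $t$ on long indivisible roots.

The support is connected, so $\alpha_0$ is the unique short simple root adjacent to a long one. Together with the long simple roots it generates a system of type $B$. The short positive roots of that system are pairwise orthogonal, and they include all elements of $S\setminus\Delta$. Thus \eqref{eq:acute} forces $\alpha_0\in S$. Moreover, $\gamma=\beta-\alpha_0$ is a long positive root.

Let $\fg_\alpha$ denote the root spaces of $X$. For a nonzero element of $\fg_{-\gamma}$, the bracket with it maps $\fg_\beta$ bijectively onto $\fg_{\alpha_0}$. This follows from the representation theory of $\mathfrak{sl}_2$, since the $\gamma$-string through $\alpha_0$ is $\alpha_0,\beta$. Pairing the bracket $\fg_\beta\times\fg_{-\alpha_0}\to\fg_\gamma$ with this element under the Killing form thus gives a nondegenerate bilinear form. The root spaces of $Y$ for $\beta$ and $-\alpha_0$ commute, because the difference of two simple roots is not a root. Therefore $m^Y_\beta+m^Y_{\alpha_0}\le m_\beta$, and so
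\begin{equation}\label{eq:up}
t^Y_\beta+t^Y_{\alpha_0}\le t_\beta+2m_{2\beta}.
\end{equation}

On the other hand, \eqref{D} gives $\ip\lambda{\beta^\vee}>\ip\lambda{\alpha_0^\vee}>0$, and $\ip\rho{\beta^\vee}\ge t_\beta+2t_{\rm long}$. Hence
\[
2t^Y_{\alpha_0}\ge t_\beta+1,\qquad t^Y_\beta\ge t^Y_{\alpha_0}+t_{\rm long}+1 .
\]
With \eqref{eq:up} this yields $t_{\rm long}+2\le2m_{2\beta}$, and the inequality is strict if $t_\beta$ is even. In the table, $m_{2\beta}\ge2$ occurs only for $\Gr(\mathbb H^{n,q})$ with $q>n$. There $t_{\rm long}=4$, $m_{2\beta}=3$ and $t_\beta$ is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
When the simple roots of $X$ and $Y$ span the same rays, \eqref{D} is equivalent to $2t_\alpha^Y>t_\alpha$ for $\alpha\in\Delta$. For the standard embedding of Grassmannians, this amounts to $\kappa(2l-n-q)+2\kappa-2>0$, which is the condition in (a).

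Let $n=1$. If $X$ is real hyperbolic, we are in case (a). Otherwise $X=\K\mathrm H^q$ with $q\ge2$, where now $\K=\mathbb O$, $\kappa=8$, $q=2$ is included, and $t_\alpha=\kappa q+\kappa-2$. By \cite{Wo}, $Y$ is either some $\K'\mathrm H^l$ with $\K'\subset\K$, or a real hyperbolic subspace of $\K\mathrm H^1$ of dimension $j$. If $\K'\ne\K$, then $2t^Y_\alpha\le\kappa q+\kappa-4$ and \eqref{D} fails. For the subspaces of $\K\mathrm H^1$, the condition is $4(j-1)>\kappa q+\kappa-2$. With $j<\kappa$ it holds only for $\kappa=8$ and $j=7$. This leaves (a) and (b).

Let $n\ge2$. By Lemma~\ref{lem:simple}, $Y$ is irreducible and has the same Weyl group as $X$. So it also appears in the table, with
\[
m^Y_\alpha\le m_\alpha,\qquad2t^Y_\alpha>t_\alpha,\qquad Y\ne X .
\]
There is no solution for $X$ in (T1) or (T2). There is also none for $(2,0,1)$ and $(4,0,3)$, or for $(4,0,1)$ and $(8,0,1)$ with $n\ge3$. For $n=2$ the triple $(4,0,1)$ belongs to $\Gr(\R^{2,6})$. The remaining cases and their solutions are
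\[
\begin{array}{l|l}
X&Y\\\hline
\Gr(\R^{n,q}),\ \Gr(\mathbb C^{n,q})&\text{as in (a)}\\
\Gr(\mathbb H^{n,q})&\text{as in (a), or $(4,4,1)$ with $q=n+1$}\\
(4,4,1)&(3,4,0)\text{ with }n=2\\
(6,8,1)&(4,4,1).
\end{array}
\]
The second solution in the second row would give $\mathfrak{so}^*(4n+2)\subset\mathfrak{sp}(n,n+1)$. The third row would give $\mathfrak{sp}(2,2)\subset\mathfrak{so}^*(10)$. After complexification, these are a faithful symplectic representation of $\mathfrak{so}_{4n+2}$ of dimension $4n+2$ and a faithful orthogonal representation of $\mathfrak{sp}_8$ of dimension $10$. Neither exists. In both cases the defining representation is the only nontrivial irreducible one that is small enough, and its invariant form has the wrong symmetry.

The last row is (c). It is realized by the symmetric subalgebra $\mathfrak{so}^*(10)\oplus\mathfrak{so}(2)$ of $\mathfrak e_{6(-14)}$ \cite{Be}. Both root systems are of type $BC_2$, so they coincide. Then $\rho_Y=(7,3)$, $\rho=(11,5)$ and $\lambda=(3,1)$, and \eqref{D} holds.
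\end{proof}

\section{Comparison with temperedness}\label{sec:temp}

We now allow general Finsler balls and consider the condition
\begin{equation}\tag{T}\label{T}
2R_Y(u)\le R_X(u)\qquad\text{for all }u\in\fb .
\end{equation}
By \cite[Thm.~4.1]{BK1} and \cite{BK2}, it holds if and only if the representation of $G$ on $L^2(G/H)$ is tempered. The proofs below use only the inequality.

\begin{theorem}\label{thm:temp}
The following are equivalent.
\begin{enumerate}
\item[(i)] Condition \eqref{T} holds.
\item[(ii)] For every $\cW$-invariant norm and every increasing local functional, $\widehat F_r$ converges in distribution to $N$.
\item[(iii)] For geodesic balls, $\sigma_r^2\lesssim r^C\vol(B_r)$ for some $C$.
\end{enumerate}
If \eqref{T} fails, then there is a norm for which $F^{(1)}_r$ is not asymptotically normal along any sequence $r\to\infty$. Moreover, for geodesic balls $\sigma_r^2\gtrsim\vol(B_r)^{1+\varepsilon}$ with some $\varepsilon>0$.
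\end{theorem}

\begin{remark}
In rank one, \eqref{T} is the negation of \eqref{D}. In higher rank both can fail. For $\Gr(\R^{n,l})\subset\Gr(\R^{n,q})$, the coordinates of $\lambda$ are $l+\frac{n-q}2-i$, $i=1,\dots,n$. Increasing local functionals in geodesic balls thus behave as follows.
\[
\begin{array}{l|l|l}
\text{range}&\text{variance}&\text{limit}\\\hline
2l\le q-n+2&\vol(B_r)^{1+o(1)}&\text{Gaussian}\\
q-n+2<2l\le q+n&\gtrsim\vol(B_r)^{1+\varepsilon}&\text{Gaussian}\\
2l>q+n&\asymp M_r^2&\text{non-Gaussian}
\end{array}
\]
The middle range is empty for $n=1$, so it cannot be seen in hyperbolic space.
\end{remark}

\subsection{Bounds on $\sigma_r$ and $M_r^*$}

\begin{lemma}\label{lem:upper}
If $\theta\ge0$ and $2R_Y\le(1+\theta)R_X$ on $\fb$, then $\sigma_r\lesssim\Phi_{r+c}(\theta\rho)$.
\end{lemma}

\begin{proof}
We have $\Gamma_r(y)\le\Gamma_{r+c}(y')$ whenever $\|a(y,y')\|\le c$, and $R_X$ is Lipschitz. Thickening $\fb$ inside $\fa$, we obtain from \eqref{eq:var}
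\[
\sigma_r^2\lesssim\int_\fb\Gamma_r(\Exp u)\,e^{(1+\theta)R_X(u)}\dd u\lesssim\int_\fa\Gamma_{r+c}(\Exp v)\,e^{(1+\theta)R_X(v)}\dd v .
\]
The last integrand is $\cW$-invariant, so we may restrict to $\fa^+$. At the cost of increasing $c$, we may also translate $v$ by a fixed vector to distance at least $1$ from the walls. There $e^{(1+\theta)R_X}\lesssim J_X\varphi_{\theta\rho}$ by \eqref{eq:npp}. The claim follows from \eqref{eq:conv}.
\end{proof}

\begin{lemma}\label{lem:lower}
If \eqref{T} holds, then $\sigma_r^2\gtrsim rM_r^2$.
\end{lemma}

\begin{proof}
If $\rho_Y=0$, then $M_r$ grows polynomially and $\sigma_r^2\gtrsim\vol(U_r)$ exponentially. So let $\rho_Y\ne0$. Thickening $\fb$ as before and using \eqref{eq:doub} and \eqref{T}, we get
\[
\vol(U_r)\gtrsim\int_{u\in\fb,\ \|u\|\le r}e^{2R_X(u)}\dd u\ge2^{-\ell}I(2r).
\]
If $y\in U_s$, then the ball of radius $r-s/2$ around the midpoint of $o$ and $y$ lies in $U_r\cap U_r(y)$. Hence $\Gamma_r(y)\gtrsim I(2r-s)$ for $s\le r$.

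For $u,u'\in\fb^+$ we have $J_Y(u+u')\ge e^{2R_Y(u')}J_Y(u)$. So there is $c$ with $M_{s+c}\ge2M_s$ for all $s$. The shell $Y\cap U_s\setminus U_{s-c}$ then has volume at least $M_s/2$. By \eqref{eq:var},
\[
\sigma_r^2\gtrsim\sum_{s\in c\mathbb Z\cap[r/2,r]}I(s)\,I(2r-s).
\]
The Cauchy--Schwarz inequality, applied to the second expression in \eqref{eq:I}, shows that each term is at least $2^{-\ell}I(r)^2$.
\end{proof}

For Finsler balls the largest section need not pass through the centre. The next lemma deals with this.

\begin{lemma}\label{lem:loc}
We always have $M_r^*\lesssim\sigma_r$. If $M_r/\sigma_r\to0$, then $M_r^*/\sigma_r\to0$.
\end{lemma}

\begin{proof}
We must bound $\phi_r(x)$, and by invariance we may assume $\pi(x)=o$. Let $V_x=\{h\in H:d(hx,x)\le2\}$, with Haar measure $|V_x|$. Since $\pi$ is $H$-equivariant and does not increase distances, $V_x\subset V_o$.

Let $A_x$ be the set of planes $gY$ with $g^{-1}o\in HB_1(x)$. Then
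\[
\vol(B_1)=\int_A\int_H\one\{g^{-1}o\in B_1(hx)\}\dd h\,\mu(\mathrm d(gH))\le\mu(A_x)\,|V_x| .
\]
On $A_x$ we have $f_{r+c_0}\ge\phi_r(x)$. By \eqref{eq:doub},
\begin{equation}\label{eq:Vx}
\phi_r(x)^2\lesssim|V_x|\,\sigma_r^2 .
\end{equation}
This proves the first claim.

For the second, fix $\varepsilon>0$. It suffices to show that $\phi_r(x)\ge\varepsilon\sigma_r$ implies $\phi_r(x)\lesssim M_r$, with a constant that may depend on $\varepsilon$. By \eqref{eq:Vx}, $|V_x|$ is bounded below. Let $H^0$ be the identity component of $H$. Translating from a suitable component, we see that $\{h\in H^0:d(hx,x)\le4\}$ also has measure bounded below. This set lies in the compact set $\Theta=\{h\in H^0:d(ho,o)\le4\}$.

Write $x=go$ and let $P_x(h)$ be the squared Hilbert--Schmidt norm of $\operatorname{Ad}(g^{-1}hg)$. A bound on $P_x(h)$ is equivalent to a bound on $d(hx,x)$. All the functions $P_x$ lie in one finite-dimensional space of real analytic functions on $H^0$. In such a space, a bound on a subset of $\Theta$ of measure at least $\varepsilon'$ implies a uniform bound on $\Theta$. Otherwise, normalizing and passing to a limit would produce a nonzero analytic function that vanishes on a set of positive measure.

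In particular, the orbit of $x$ under the identity component $L\subset\Theta$ of $K_H$ has bounded diameter. Its circumcentre $x'$ is fixed by $L$ and lies at bounded distance from $x$. So $\phi_r(x)\le\phi_s(x')$ with $s=r+C$.

The set $Y\cap U_s(x')$ is $L$-invariant. It thus equals $L\Exp\Omega$ for a compact set $\Omega\subset\fb^+$. For $u,u'\in\Omega$ it contains $\Exp u$ and $\Exp(w_Yu')$, whence $\|u-w_Yu'\|\le2s$. In other words,
\[
\tfrac12(\Omega-w_Y\Omega)\subset\{u\in\fb^+:\|u\|\le s\}.
\]
The density $J_Y$ is log-concave on $\fb^+$ and invariant under $-w_Y$. The Pr\'ekopa--Leindler inequality therefore gives $\phi_s(x')\le M_s\lesssim M_r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:temp}}

Assume \eqref{T}. Lemmas~\ref{lem:lower} and~\ref{lem:loc} give $M_r^*/\sigma_r\to0$, so (ii) follows from Lemma~\ref{lem:clt}. Statement (iii) follows from Lemma~\ref{lem:upper} with $\theta=0$ and \eqref{eq:lap}, since $\vol(B_r)=\Phi_r(\rho)$.

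From now on assume that \eqref{T} fails. It remains to prove the last two assertions of the theorem, which contradict (ii) and (iii).

We first construct the norm. Let $1+\theta>1$ be the maximum of $2R_Y/R_X$ on $\fb\setminus\{0\}$, attained at $u_1\in\fb^+$. On $\fb^+$, the function $2R_Y-(1+\theta)R_X$ is concave, homogeneous, nonpositive and invariant under $-w_Y$. So it also vanishes at $u_0=u_1-w_Yu_1$. We have $R_Y(u_0)>0$ and $w_Yu_0=-u_0$, so $\cW u_0$ is symmetric about the origin. Let $v_0$ be the point of $\cW u_0$ in $\fa^+$.

Let the unit ball $\mathcal C$ of our norm be the convex hull of $\cW u_0$ and a small euclidean ball. Since $\rho$ is interior to $\fa^+$, there is $c>0$ with
\[
\ip\rho v+c\,|v-v_0|\le\ip\rho{v_0}
\]
on $\cW u_0$ and on the small ball. By convexity this holds on $\mathcal C$. Using \eqref{eq:npp}, we obtain
\[
\Phi_r(\theta\rho)\lesssim\int_{r\mathcal C}e^{(1+\theta)\ip\rho v}\dd v\lesssim e^{(1+\theta)rR_X(u_0)}=e^{2rR_Y(u_0)}\lesssim I(r).
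\]
Lemma~\ref{lem:upper} now gives $\sigma_r\lesssim M_r$. So $f_r\ge M_{r-c_0}\gtrsim\sigma_r$ on the set $A_o$ of planes meeting $B_1$, while $f_r\lesssim\sigma_r$ everywhere by Lemma~\ref{lem:loc}. The standardization of $F^{(1)}_r$ has cumulants $\sigma_r^{-i}\int f_r^i\dd\mu$, $i\ge2$. Its third moment is thus bounded away from zero and its fourth moment is bounded. This excludes a normal limit along any sequence.

Finally we return to geodesic balls. Choose a unit vector $u_2$ in the interior of $\fb^+$ with $\xi:=2R_Y(u_2)-R_X(u_2)>0$, and let $\varepsilon>0$ be small. Consider $y=\Exp u$ with $u\in\fb$ and $|u-\varepsilon ru_2|\le1$, and let $z$ be the midpoint of $o$ and $y$. Both $v=a(z,o)$ and $v=a(z,y)$ satisfy $|v|=|u|/2$ and $\ip\rho v=R_X(u)/2$. Put $\hat\rho=\rho/|\rho|$. If $|a(x,z)-s\hat\rho|\le1$, then \eqref{eq:tri} bounds each of $d(x,o)$ and $d(x,y)$ by
\[
1+|s\hat\rho+v|\le1+s+\frac{R_X(u)}{2|\rho|}+\frac{|u|^2}{8s}
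\]
for the corresponding $v$. This is at most $r$ for
\[
s=r-\frac{\varepsilon rR_X(u_2)}{2|\rho|}-\varepsilon^2r-C\ \ge\ \frac r2 .
\]
These points $x$ fill a set of volume $\asymp e^{2|\rho|s}$, so $\Gamma_r(y)\gtrsim e^{2|\rho|s}$. Integrating over $u$ in \eqref{eq:var} gives
\[
\sigma_r^2\gtrsim e^{2\varepsilon rR_Y(u_2)+2|\rho|s}\asymp\exp\big((2|\rho|+\varepsilon\xi-2|\rho|\varepsilon^2)\,r\big).
\]
For small $\varepsilon$ the exponent exceeds $2|\rho|$, which is the growth exponent of $\vol(B_r)$. \qed

\medskip

When both \eqref{T} and \eqref{D} fail, we know the limit law, but we have only bounds on the growth of the variance.

\begin{question}
For geodesic balls in this regime, does $r^{-1}\log\sigma_r^2$ converge, and can the limit be expressed through $R_X$ and $R_Y$?
\end{question}

\end{document}
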